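\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fl}{\mathfrak l}
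\newcommand{\cO}{\mathcal O}
\newcommand{\ta}{\mathsf a}\newcommand{\tc}{\mathsf c}\newcommand{\tO}{\mathsf o}

\title{Purity and smoothness for irreducible representations of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an irreducible stable representation of a connected semisimple group $G$. We prove that $V/G$ is smooth if and only if the strictly semi-stable points map onto a divisor, apart from exactly three families of exceptions up to castling: pencils of symmetric, square and skew matrices.
\end{abstract}

\maketitle

\part{Main Results}

\section{Introduction}

By the \'etale slice theorem, deciding whether the good moduli space of a smooth Artin stack is smooth comes down to the same question for a quotient $V/G$, where $V$ is a representation of a reductive group. When $G$ is finite, purity of the branch locus gives a necessary condition. Edidin, Satriano and Whitehead \cite{ESW} proposed that, for groups of positive dimension, the image of the strictly semi-stable points should take the place of the branch locus. We recall their terminology. We work over $\CC$; the results carry over to any algebraically closed field of characteristic $0$ by the Lefschetz principle.

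\begin{definition}
Let $V$ be a non-trivial representation of a reductive group $G$, with quotient map $\pi\colon V\to V/G$. It is \emph{stable} if the general orbit is closed, and \emph{properly stable} if in addition the general stabilizer is finite. For stable $V$, let $Z(G,V)\subset V/G$ be the set of points whose fibre is not a single orbit. Then $V$ is \emph{pure} if $Z(G,V)$ has pure codimension one. We call $V$ \emph{coregular} if $V/G$ is smooth, and \emph{cofree} if moreover $\pi$ is flat.
\end{definition}

The main theorem of \cite{ESW} says that an irreducible stable representation of a \emph{simple} group is pure if and only if it is cofree. By \cite{KPV}, this is also equivalent to being coregular. The authors ask what happens for semisimple groups, and they point out that their enumeration is not feasible there. We settle the semisimple case. This covers all connected reductive groups, because the centre acts through a finite group on an irreducible stable representation.

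\begin{definition}
Let $U$ be an $n$-dimensional representation of $H$ and let $1\le b<n$. The representations $U\otimes\CC^b$ of $H\times\SL_b$ and $U^*\otimes\CC^{n-b}$ of $H\times\SL_{n-b}$ are \emph{castling transforms} of each other \cite{SK}. A representation is \emph{reduced} if no castling transform has smaller dimension. The \emph{pencils of degree $m$} are the representations
\[
\Sym^2\CC^m\otimes\CC^2,\qquad \CC^m\otimes\CC^m\otimes\CC^2,\qquad \Lambda^2\CC^{2m}\otimes\CC^2
\]
of $\SL_m\times\SL_2$, $\SL_m\times\SL_m\times\SL_2$ and $\SL_{2m}\times\SL_2$ respectively.
\end{definition}

\begin{theorem}\label{thm:main}
Let $V$ be an irreducible stable representation of a connected semisimple group. Then $V$ is pure if and only if either $V$ is coregular, or $V$ is castling equivalent to a pencil of degree $m\ge5$. These two alternatives exclude each other.
\end{theorem}

The proof also identifies the pure representations. We write $\Delta_m$ for the spin or half-spin representation of $\Spin_m$, and $\mathbf 7,\mathbf{26},\mathbf{27},\mathbf{56}$ for the smallest representations of $G_2,F_4,E_6,E_7$. Representations are identified when they have the same image in $\GL(V)$. Polar representations are meant in the sense of \cite{DK}.

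\begin{theorem}\label{thm:list}
A reduced irreducible stable representation of a connected semisimple group is pure if and only if it is polar, a pencil of degree $m\geq3$, or listed in Table \ref{t:pure}.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|l|l|l|}\hline
Group & Representation & $\dim V/G$\\\hline
$G_2\times G'$, \ $G'=\SL_3,\SO_3,\Sp_4$ & $\mathbf 7\otimes\CC^b$ & $2,4,4$\\
$\Spin_7\times G'$, \ $G'=\SO_3,\SL_4,\SO_4$ & $\Delta_7\otimes\CC^b$ & $3,2,5$\\
$\Spin_7\times\Sp_b$, \ $b=4$, $b=6$, $b\ge8$ & $\Delta_7\otimes\CC^b$ & $3,6,7$\\
$\Spin_9\times\SL_b$, \ $b=2,3$ & $\Delta_9\otimes\CC^b$ & $2,4$\\
$\Spin_{10}\times\SO_3$ & $\Delta_{10}\otimes\CC^3$ & $3$\\
$\Spin_{11}\times\SL_2$ & $\Delta_{11}\otimes\CC^2$ & $6$\\
$\SL_5\times\SO_3$ & $\Lambda^2\CC^5\otimes\CC^3$ & $3$\\
$\SL_2\times\Sp_b$, \ $b\ge4$ & $\Sym^3\CC^2\otimes\CC^b$ & $3$\\
$\SL_2\times\SL_3\times\Sp_b$, \ $b=4$, $b\ge6$ & $\CC^2\otimes\CC^3\otimes\CC^b$ & $3,4$\\
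$\SL_2\times\SL_4\times\Sp_4$ & $\CC^2\otimes\CC^4\otimes\CC^4$ & $4$\\\hline
\end{tabular}
\medskip
\caption{Further pure representations; $\CC^b$ is the defining representation of the last factor}\label{t:pure}
\end{table}

One ingredient holds without irreducibility and uses no classification. The \emph{index} $\iota(V)$ is the minimum of $\tr_V(\lambda^2)/\tr_\fg(\lambda^2)$ over the non-trivial one-parameter subgroups $\lambda$ of $G$, viewed as elements of $\fg$. It is the least of the indices, in the sense of \cite{AVE}, of the simple factors of $G$ on $V$.

\begin{theorem}\label{thm:index}
Let $V$ be a properly stable representation of a connected semisimple group with $\iota(V)\ge1$. If $V$ is coregular, then it is pure.
\end{theorem}

\subsection{Remarks and examples}

\begin{remark}[Sharpness]
The constant $1$ in Theorem \ref{thm:index} cannot be lowered. The sum of $2k+1$ copies of $\CC^{2k}$ is properly stable and coregular for $\Sp_{2k}$, and has index $(2k+1)/(2k+2)$, but $Z$ has codimension $3$. The same example shows that the ``if'' direction of Theorem \ref{thm:main} needs irreducibility. So does the ``only if'' direction, by Schwarz's example $\Sym^2\CC^3\oplus(\CC^3)^{\oplus2}$ for $\SL_3$, recorded in \cite{ESW}.
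\end{remark}

\begin{remark}[Flatness]
By Theorem \ref{thm:main}, an irreducible stable cofree representation is pure. For semisimple groups purity cannot detect flatness, since castling preserves the first and can destroy the second. For instance, the castling transform $\mathfrak{sl}_4^*\otimes\CC^{14}$ of $\mathfrak{sl}_4$ has a three-dimensional quotient, while its null cone contains the tensors of rank less than $14$, which have codimension $2$.
\end{remark}

\begin{remark}[Earlier work]
Littelmann \cite{Lit} classified the irreducible coregular representations of semisimple groups. The coregularity of the entries of Table \ref{t:pure} is therefore not new; our statements about purity are, to our knowledge. We do not use his tables. Stability of pencils of quadrics was studied in \cite{AL}. For compact simple groups, the related problem of finding the orbit spaces with boundary is solved in \cite{GKW}. Brion \cite{Bri} relates freeness of modules of covariants to the codimension of the non-principal locus; in Theorem \ref{thm:index} we use only a semistability property of these modules.
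\end{remark}

\section{Outline of the proofs of the main theorems}

\subsection{Theorem \ref{thm:index}}
A component of $Z$ of codimension $r\ge2$ gives a principal bundle on $\PP^{r-1}$ whose associated vector bundles are semistable. For $r\geq 3$ their Chern classes contradict the Bogomolov inequality, and for $r=2$ they are trivial, which is also impossible. This is done in \S\ref{sec:index}.

\subsection{Theorems \ref{thm:main} and \ref{thm:list}}
In \S\ref{sec:large} we show that a pure representation has a non-trivial one-parameter subgroup $\lambda$ with $\codim V^\lambda\le\codim\fg^\lambda+2$. This sharpens the bound $\codim V^\lambda\le\dim G+1$ of \cite{ESW}. With Theorem \ref{thm:index} it gives one numerical test that rules out both purity and coregularity. In \S\ref{sec:shrink} we show that the test is monotone in the dimension of a tensor factor, so that only the smallest cases need to be examined. They are examined in \S\ref{sec:small} and \S\ref{sec:three}, and the survivors are treated in \S\ref{sec:remaining}. No computer calculation is used, apart from published tables of small representations.

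\part{General criteria: proof of Theorem \ref{thm:index}}

\section{Basic facts about pure representations}

From now on $G$ is connected and semisimple and acts with finite kernel, and $X=V/G$. We use freely the following facts, for which see \cite{PV}. The general stabilizer is finite exactly when $\dim X=\dim V-\dim G$, and then $V$ is stable. Orthogonal representations are stable. For stable $V$, the set $Z(G,V)$ consists of the points whose closed orbit has a stabilizer of larger dimension than the general one. We define $Z$ in the same way for any stable action on an irreducible affine variety.

Let $Gv$ be a closed orbit with stabilizer $L$. Write the slice representation $V/\fg v$ as the sum of its $L$-invariants and a complement $N$. Up to trivial summands,
\begin{equation}\label{eq:slice}
V-\fg=N-\fl
\end{equation}
as virtual $L$-modules. By Luna's theorem \cite{Lun}, the pair $(X,Z(G,V))$ is \'etale locally at $\pi(v)$ the product of $(N/L,Z(L,N))$ with an affine space. If $\pi(v)$ is a general point of a component of $Z(G,V)$ of codimension $r$, then $\dim N/L=r$ and $Z(L,N)$ is the image of the origin.

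\begin{lemma}[cf.\ \cite{Kno}]\label{l:knop}
Every $G$-stable prime divisor of $V$ maps onto a divisor of $X$. If $X$ is smooth, then $\pi$ is a submersion outside codimension $2$.
\end{lemma}
\begin{proof}
Since $G$ has no characters, such a divisor is defined by an irreducible invariant $f$, and it maps onto $\{f=0\}\subset X$. At a general point of the divisor, $df\ne0$ and the map to $\{f=0\}$ is a submersion. Hence the critical locus of $\pi$, which is $G$-stable, contains no divisor.
\end{proof}

\begin{lemma}\label{l:stages}
Let $G=G'\times G''$ and $Y=V/G'$. Then $V$ is stable for $G$ if and only if $V$ is stable for $G'$ and $Y$ is stable for $G''$. In that case $Z(G,V)$ is the union of $Z(G'',Y)$ and the image of $Z(G',V)$.
\end{lemma}
\begin{proof}
Let $y\in Y$ be the image of $v$. If $Gv$ is closed, then so are $G'v$ and $G''y$, and $\dim G_v=\dim G'_v+\dim G''_y$. If the fibre over $y$ is $G'v$ and $G''y$ is closed, then $Gv$ is closed. Both assertions follow.
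\end{proof}

In particular, if $Y$ is a representation of $G''$ and both stages are pure, then $V$ is pure.

\begin{corollary}\label{c:castling}
Stability, purity and coregularity are invariant under castling.
\end{corollary}
\begin{proof}
The quotient of $U\otimes\CC^b$ by $\SL_b$ is the cone over the Grassmannian $\mathrm{Gr}(b,U)=\mathrm{Gr}(n-b,U^*)$, and the quotient map is a principal bundle away from the vertex. Apply Lemma \ref{l:stages}.
\end{proof}

\begin{lemma}\label{l:orth}
An orthogonal coregular representation is pure.
\end{lemma}
\begin{proof}
Suppose $Z$ has a component of codimension $r\ge2$, and take the slice $(L,N)$ at a general point of it. By \eqref{eq:slice}, $N$ is orthogonal, so it is the complexification of a real representation $N_\RR$ of a maximal compact subgroup of $L$. Choose real homogeneous generators $f_1,\dots,f_r$ of $\CC[N]^L$ with $f_1$ positive definite. At a point off the null cone, the stabilizer acts on the slice through a finite group. This group has smooth quotient, and it contains no reflection by Lemma \ref{l:knop}, so it is trivial. Thus $f\colon N_\RR\smallsetminus0\to\RR^r\smallsetminus0$ is a proper submersion. As $r\ge2$ it is surjective, contradicting $f_1>0$.
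\end{proof}

We also use that stable polar representations are coregular \cite{DK} and pure \cite[Part 2, \S2]{ESW}. Polar representations include those with $\dim X\le1$ and Vinberg's \emph{$\theta$-representations}, which come from periodic gradings of reductive Lie algebras. The latter have finitely many orbits in each fibre of $\pi$ \cite{Vin}. Tables of them, and of the representations on which $G\times\GG_m$ has finitely many orbits, are in \cite{Kac}.

\section{Proof of Theorem \ref{thm:index}}\label{sec:index}

Suppose $Z(G,V)$ has a component of codimension $r\ge2$, and let $(L,N)$ be the slice at a general point of it. Then $\dim L>0$ and $\CC[N]^L=\CC[f_1,\dots,f_r]$, with $f_i$ homogeneous of degree $d_i\ge2$. The complement $N^\circ$ of the null cone consists of properly stable points. By Lemma \ref{l:knop} and the slice theorem, the null cone and the critical locus of $f=(f_1,\dots,f_r)$ have codimension at least $2$ in $N$.

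On $N^\circ$, contraction with the action is a surjection $\Omega\to\fl^*\otimes\cO$. Its kernel is a vector bundle of rank $r$. The $df_i$ are a basis of it outside codimension $2$, hence everywhere. So $f\colon N^\circ\to\mathbb A^r\smallsetminus0$ is smooth, and its fibres are orbits. Therefore the stack $\mathcal P=[N^\circ/(L\times\GG_m)]$ is a gerbe with finite stabilizers over the weighted projective stack $\PP(d_1,\dots,d_r)$.

Pull this gerbe back along the map $\PP^{r-1}\to\PP(d_1,\dots,d_r)$ given by $(y_i)\mapsto(y_i^{d_i})$. Since $\PP^{r-1}$ is simply connected, the band becomes constant, say with finite group $F$. The gerbe is then classified by a class in $H^2(\PP^{r-1},Z(F))$ \cite{Gir}, which is killed by pulling back along $(y_i)\mapsto(y_i^e)$ with $e=|F|$. We obtain a finite surjection $\rho\colon\PP^{r-1}\to\mathcal P$ with $\rho^*\cO(1)=\cO(e)$. Each $L$-module $W$ gives a vector bundle $E_W$ on $\PP^{r-1}$, and we have an exact sequence
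\begin{equation}\label{eq:euler}
0\to\bigoplus_i\cO(-ed_i)\to E_{N^*}(-e)\to E_{\fl^*}\to0 .
\end{equation}

The variety $\widetilde N=\PP^{r-1}\times_{\mathcal P}N^\circ$ is smooth, and it is finite over $N^\circ$. So its functions are integral over $\cO(N^\circ)=\CC[N]$. Consequently a homogeneous function of negative degree on $\widetilde N$ is zero, and one of degree $0$ is locally constant. The $e$-th power of a section of $E_W(-j)$ is a $\Sym^eW$-valued function of degree $-j$ on $\widetilde N$. Hence $H^0(E_W(-j))=0$ for all $j>0$ and all $W$. Applying this to $\det W$ and its dual gives $c_1(E_W)=0$. Applying it to the exterior powers of $W$ shows that $E_W$ is slope semistable.

If $r=2$, then every $E_W$ is trivial. Its sections are equivariant locally constant maps $\widetilde N\to W$, and these take values in the vectors fixed by the identity component $L^0$. So $L^0$ acts trivially on every $W$, which is absurd.

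Let $r\ge3$. The structure group reduces to $L^0$. Every $L^0$-module is a summand of an $L$-module, so the bundles attached to $L^0$-modules are also semistable of degree $0$. In particular characters give trivial line bundles. By \eqref{eq:slice} and $\iota(V)\ge1$, the quadratic form $\tr_N(x^2)-\tr_\fl(x^2)$ restricts on each simple ideal $\fl_j$ of $\fl$ to $a_j$ times the Killing form, with $a_j\ge0$. The Bogomolov inequality \cite[Theorem 7.3.1]{HL} now gives
\[
\ch_2(E_N)-\ch_2(E_\fl)=\sum_ja_j\ch_2(E_{\fl_j})=-\sum_ja_jc_2(E_{\fl_j})\le0 .
\]
On the other hand, first Chern classes in \eqref{eq:euler} give $\sum d_i=\dim N$, and second Chern characters then give
\[
\ch_2(E_N)-\ch_2(E_\fl)=\tfrac12e^2\sum_id_i(d_i-1)>0 .
\]
This contradiction proves the theorem.\qed

\section{Large representations}\label{sec:large}

For a one-parameter subgroup $\lambda$ of $G$, put
\[
\delta(\lambda)=\codim V^\lambda-\codim\fg^\lambda .
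\]

\begin{definition}
The representation $V$ is \emph{large} if $\iota(V)\ge1$ and $\delta(\lambda)\ge3$ for all non-trivial $\lambda$.
\end{definition}

Both $\iota$ and $\delta$ can only increase when $G$ is replaced by a semisimple subgroup.

\begin{proposition}\label{p:large}
A large stable representation is properly stable, and $\codim Z(G,V)\ge2$. It is neither pure nor coregular.
\end{proposition}
\begin{proof}
The general stabilizer $L$ is reductive and has $N=0$. By \eqref{eq:slice}, $\delta\le0$ on its one-parameter subgroups, so it is finite.

Suppose $Z$ contains a divisor, and let $(L,N)$ be the slice at a general point of it. Then $\dim L>0$, and the virtual module $E=N-\fl$ has dimension $1$. For a subtorus $S$ of $L$ put $\varphi(S)=\dim E^S+\dim S$. A maximal torus has $\varphi(S)=\dim N^S\ge0$. We claim that if $\varphi(S)\ge0$ and $\dim S\ge2$, then some subtorus $S'\subset S$ of codimension one has $\varphi(S')\ge0$.

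If $\varphi(S)\ge1$, take $S'$ on which no non-zero weight of $N$ or $\fl$ vanishes. If $\varphi(S)=0$, the non-zero weights of $S$ on $E$ have total multiplicity $1+\dim S>0$. So the non-zero weights on some line have positive total multiplicity, and we take for $S'$ the subtorus on which that line vanishes. This proves the claim.

We end with a non-trivial $\lambda$ such that $\dim E^\lambda\ge-1$. Then $\delta(\lambda)=\dim E-\dim E^\lambda\le2$ by \eqref{eq:slice}, a contradiction. So $\codim Z\ge2$. As $Z$ is non-empty, $V$ is not pure, and by Theorem \ref{thm:index} it is not coregular.
\end{proof}

\part{Irreducible representations: proof of Theorems \ref{thm:main} and \ref{thm:list}}

\section{Shrinking a tensor factor}\label{sec:shrink}

Let $V=U\otimes B$ and $G=H\times G_B$, with $U$ and $B$ irreducible of dimensions $n,b\geq2$. We call $B$ \emph{standard} if the image of $G_B$ is $\SL(B)$, $\SO(B)$ or $\Sp(B)$. We say $B$ has \emph{type $\ta$} if the image is $\SL(B)$, \emph{type $\tc$} if it is $\Sp(B)$ with $b\ge4$, and \emph{type $\tO$} in all other cases.

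Let $\beta=(b_w)_{w\in\mathbb Q}$ be a family of non-negative integers with sum $b$, and put $D(\beta)=b^2-\sum b_w^2$. If $\beta$ lists the weight multiplicities of a one-parameter subgroup of $G_B$ on $B^*$, then the number of roots not vanishing on it is
\[
D(\beta)\ \text{ in type }\ta,\qquad \tfrac12(D(\beta)+b-b_0)\ \text{ in type }\tc,\qquad \text{at most }\tfrac12D(\beta)\ \text{ in type }\tO .
\]
Indeed, $\SL(B)$ and $\Sp(B)$ are the only irreducible semisimple groups with a root element of rank one. So in type $\tO$ every root occurs at least twice among the weights of $\mathrm{End}(B)$. The same count shows that $\iota(B)$ is at least $1/(2b)$, $1/(b+2)$ and $1/b$ in the three types.

Now let $\lambda$ be a non-trivial one-parameter subgroup of $H$, with weight multiplicities $n_w$ on $U$. Put
\[
d=\codim\fh^\lambda,\qquad s=\min_w(n-n_w)\geq1,\qquad F=\sum_wb_w(n-n_w),
\]
and define integers
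\[
\delta^\ta=F-D(\beta)-d,\qquad \delta^\tc=F-\tfrac12(D(\beta)+b-b_0)-d,\qquad \delta^\tO=F-\tfrac12D(\beta)-d .
\]
In $\delta^\tc$ we require that $b_w=b_{-w}$ and that $b_0$ be even. Let $\gamma^\tau_b$ be the minimum of $\delta^\tau$ over all $\lambda$ and $\beta$. It depends only on $(H,U)$, $\tau$ and $b$. If $B$ has type $\tau$, then $\delta\ge\gamma^\tau_b$ on every one-parameter subgroup of $G$ with non-trivial component in $H$.

We call $\beta$ \emph{concentrated} if only one $b_w$ is non-zero. In that case $\delta^\tau\ge bs-d$. We always have $\delta^\tO,\delta^\tc\ge\delta^\ta$, and if $\beta$ is not concentrated then
\begin{equation}\label{eq:gain}
\delta^\tO\ge\delta^\ta+2\quad(b\ge3),\qquad \delta^\tc\ge\delta^\ta+2\quad(b\ge4).
\end{equation}

The case $\tau=\ta$ of the next lemma is a version of a monotonicity argument that Guralnick and Lawther use for Grassmannians \cite{GL}.

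\begin{lemma}\label{l:shrink}
Given $\lambda$ and $\beta$, one can lower $b$ by one (by two if $\tau=\tc$) so that $\delta^\tau$ drops by at least
\[
\min(s,\tfrac n2-b)\ \ (\tau=\ta,\ 2b\le n),\qquad \min(s,\tfrac{n-b}2)\ \ (\tau=\tO,\ b\le n),\qquad \min(2s,n-b)\ \ (\tau=\tc,\ b\le n).
\]
In particular $\gamma_b^\tau$ is non-decreasing in these ranges. The step that ends at $b$ is a strict increase if $2b<n$, respectively $b<n$.
\end{lemma}
\begin{proof}
Lowering $b_w$ by one lowers $\delta^\ta$ by $x_w=(n-n_w)-2(b-b_w)$, and $\delta^\tO$ by $y_w=(n-n_w)-(b-b_w)$. Removing a pair $w,-w$, possibly with $w=0$, lowers $\delta^\tc$ by $y_w+y_{-w}$. If $\beta$ is concentrated at $w$, then $x_w=y_w\ge s$. Otherwise the support of $\beta$ has $t\ge2$ elements. Summing over it gives $\sum x_w\ge(t-1)(n-2b)$ and $\sum y_w\ge(t-1)(n-b)$. Now take an element that is at least the average.
\end{proof}

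\begin{proposition}\label{p:test}
Let $V=U\otimes B$ be stable, with $B$ of type $\tau$.
\begin{enumerate}
\item Suppose that $2b\le n$, $b\le n-2$ or $b\le n$, according as $\tau=\ta$, $\tc$ or $\tO$, and that $b\,\iota(U)\ge1$. If $\delta\ge3$ on all one-parameter subgroups with non-trivial component in $H$, for example if $\gamma^\tau_b\ge3$, then $V$ is large.
\item Suppose that $G_B=\SO(B)$ with $b>n$, or $G_B=\Sp(B)$ with $b\ge n-1$. Put $Y=\Sym^2U$, respectively $Y=\Lambda^2U$. If $Y$ is large for $H$, then $V$ is neither pure nor coregular.
\item In (2), $Y$ is large if $(n-2)\iota(U)\ge1$ and $\gamma^\tO_n\ge3$, respectively $\gamma^\tc_{2\lfloor n/2\rfloor}\ge3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $\iota(V)=\min(b\,\iota(U),n\,\iota(B))\ge1$. A non-trivial one-parameter subgroup of $G_B$ has $t=b-b_0\ge2$ and $D(\beta)\le2bt-t^2-t$. As $\codim V^\lambda=nt$, we get $\delta\ge3$ in each type.

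(2) By classical invariant theory $Y=V/G_B$. By Lemma \ref{l:stages} and Proposition \ref{p:large}, $X=Y/H$ is singular and $\codim Z(H,Y)\ge2$. In the orthogonal case, and in the symplectic case with $n$ even, $Z(G_B,V)$ is the hypersurface of degenerate forms. A coroot of $H$ has symmetric weights on $U$, so it fixes a non-degenerate form. The image of this form is a point of $Z(H,Y)$ off the image of that hypersurface, so $V$ is not pure. In the symplectic case with $n$ odd, stability forces $b=n-1$, and $Z(G_B,V)$ has codimension $3$ in $Y$. Since the fibres of $Y\to X$ are single orbits outside $Z(H,Y)$, the set $Z(G,V)$ contains no divisor.

(3) We have $\iota(Y)=(n\pm2)\iota(U)\geq1$. For $\beta=(n_w)$, we have $\codim(\Sym^2U)^\lambda\ge\frac12D(\beta)=\delta^\tO+d$. In the symplectic case choose a symmetric $\beta$ of sum $2\lfloor n/2\rfloor$, with $b_w$ between $n_w$ and $n_{-w}$ for $w\neq0$, and with $b_0=2\lfloor n_0/2\rfloor$. Then
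\[
\delta^\tc+d=\binom n2-\binom{n_0}2-\sum_{w>0}\bigl((n_w+n_{-w})b_w-b_w^2\bigr)\le\binom n2-\binom{n_0}2-\sum_{w>0}n_wn_{-w},
\]
and the right side is $\codim(\Lambda^2U)^\lambda$.
\end{proof}

\section{Small representations of simple groups}\label{sec:small}

We first derive two lower bounds for codimensions of weight spaces.

\begin{lemma}\label{l:visible}
Let $V_w$ be a weight space of a non-trivial one-parameter subgroup $\lambda$ of $G$. Put $\epsilon=\codim V_w-\codim\fg^\lambda$ and $r=\dim X$.
\begin{enumerate}
\item If $G\times\GG_m$ has finitely many orbits on $V$, then $\epsilon\ge\dim V-\dim G$.
\item If $V$ is a $\theta$-representation with $r\ge1$, then $\epsilon\ge\dim V-\dim G-r+1$. If $w\neq0$, then $\epsilon\ge\dim V-\dim G$. If $\dim V-\dim G=r\ge2$, then $\epsilon\ge2$ for all $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be the centralizer of $\lambda$, so that $\epsilon=\dim V-\dim G+\dim M-\dim V_w$. For $v\in V_w$ we have $\fg v\cap V_w=\fg^\lambda v$. Hence, by Richardson's tangent space argument, each $G$-orbit meets $V_w$ in finitely many $M$-orbits. The same holds for $G\times\GG_m$ and $M\times\GG_m$. A one-dimensional subgroup of $M\times\GG_m$ acts trivially on $V_w$, which gives (1). In (2), if $w\ne0$ then $V_w$ lies in the null cone, so $\dim V_w\le\dim M$. If $w=0$ then $\dim V_0\le\dim\pi(V_0)+\dim M-1$. Finally $\dim\pi(V_0)<r$ when $V$ is properly stable.
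\end{proof}

In the rest of this section $H$ is simple of rank $\ell$ with root system $\Phi$, and $U$ is irreducible and not standard. Let $s=s_1\le s_2\le s_3$ be the three smallest of the numbers $n-n_w$. Then $s_1+s_2\ge n$ and $s_3\ge2n/3$. Note that $d$ is even. For $b=2$ we have
\begin{equation}\label{eq:two}
\delta^\ta\ge\min(2s_1,\,s_1+s_2-2)-d\ge 2s-2-d .
\end{equation}
For $b=3$ we have $\delta^\ta\ge\min(3s_1,\,2s_1+s_2-4,\,s_1+s_2+s_3-6)-d$. So, putting $e=d-2s$, we get $\delta^\ta\ge3$ for $b=3$ as soon as
\begin{equation}\label{eq:three}
s_1\ge e+3,\qquad s_2\ge e+7,\qquad s_3\ge e+9 .
\end{equation}

\begin{lemma}\label{l:weyl}
If $U$ has $n'$ non-zero weights, counted with multiplicity, then $2s\ge n'd/|\Phi|$. If $n'>|\Phi|+2\ell+2$, then $\gamma^\ta_2\ge3$.
\end{lemma}
\begin{proof}
Choose a Weyl orbit $\Psi$ of roots of which a proportion at least $d/|\Phi|$ does not vanish on $\lambda$. Let $O$ be a Weyl orbit of non-zero weights, and pick a pair $(\mu,\alpha)\in O\times\Psi$ uniformly among those with $\mu(\alpha^\vee)\neq0$. Then $\mu$, $s_\alpha\mu$ and $\alpha$ are each uniformly distributed. If $\alpha(\lambda)\ne0$, then $\mu$ and $s_\alpha\mu$ cannot both take the value $w$ on $\lambda$. So a proportion at least $d/(2|\Phi|)$ of $O$ does not take that value. This is the first claim. Since $d/|\Phi|\ge2/(\ell+1)$ in every root system, the second follows from \eqref{eq:two}.
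\end{proof}

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}\hline
$U$ & $\ta$ & $\tO$ & $\tc$\\\hline
$\Sym^2\CC^m$ $(m\ge4)$, $\Lambda^2\CC^m$ $(m\ge7)$, $\Lambda^3\CC^6$, $\Lambda^3_0\CC^6$, $\Lambda^2_0\CC^6$, $\Delta_{11}$, $\Delta_{12}$, $\mathbf{26}$, $\mathbf{56}$ & 3 & 3 & 4\\
$\Lambda^2\CC^6$, $\Delta_9$, $\mathbf{27}$ & 4 & 4 & 4\\
$\Delta_{10}$ & 5 & 4 & 4\\
$\Lambda^2\CC^5$ & -- & 4 & 4\\
$\Sym^2\CC^3$ & -- & 3 & 4\\
$\Sym^3\CC^2$ & -- & 3 & --\\
$\mathbf 7$ & -- & 4 & --\\
$\Delta_7$ & -- & 5 & --\\
all others & 2 & 2 & 2\\\hline
\end{tabular}
\medskip
\caption{Thresholds; $\Lambda^k_0$ denotes a fundamental representation of the symplectic group}\label{t:thr}
\end{table}

\begin{proposition}\label{p:thr}
If Table \ref{t:thr} has the entry $b$ for $U$ and $\tau$, then $\gamma^\tau_b\ge3$ and $b\,\iota(U)\ge1$. Moreover $(n-2)\iota(U)\geq1$ for every $U$.
\end{proposition}
\begin{proof}
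The statements on $\iota(U)$ are read off from \cite{AVE}, where the irreducible representations of index less than $1$ are listed with their indices. We prove the statements on $\gamma$. The inequalities $\gamma^\tO_b,\gamma_b^\tc\ge\gamma^\ta_b$ and Lemma \ref{l:shrink} are used without comment.

\smallskip\noindent\emph{Step 1: the last row.}
For $\SL_2$ we have $n\ge5$, and \eqref{eq:two} gives $\delta^\ta\ge2n-6$. Let $\ell\ge2$. By Lemma \ref{l:weyl} we may assume $n'\le|\Phi|+2\ell+2$. The zero weight space injects into the sum of the weight spaces of the simple roots \cite[Part 2, \S3]{ESW}. So its dimension is at most $n'/h$, where $h\geq\ell+1$ is the Coxeter number, and $n\le\dim H+2\ell+4$. By the tables of \cite{Lub}, the representations with $n'\le|\Phi|+2\ell+2$ that belong to the last row are the following.

\begin{itemize}
\item The traceless symmetric square for $\SO_m$, and $\Sym^3\CC^3$, $\Lambda^4\CC^8$, $\Lambda^3\CC^9$, $\Lambda^4_0\CC^8$, $\Delta_{16}$. These are $\theta$-representations with $\dim U-\dim H=r\ge2$. Lemma \ref{l:visible} gives $s\ge d+2$, so $\delta^\ta\ge d+2\geq4$.

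\item The adjoint representation. Here $s=d$, so $\delta^\ta\ge d-2$. If $d\le4$, then $H=\SL_3$, the multiplicities are $(2,4,2)$, and $\delta^\ta\ge4$.

\item The representations of $\SL_4$ with highest weights $3\omega_1$ and $\omega_1+\omega_2$, and their duals. A root element has rank at least $9$, and a root string meets a weight space of $\lambda$ at most once unless the root vanishes on $\lambda$. So $s\ge9$, while $d\le12$.

\item $\Lambda^3\CC^8$. Lemma \ref{l:visible}(1) gives $s\ge d-7$, which suffices if $d\ge24$. Otherwise $d=14$ and $s=21$.

\item $\Lambda^3\CC^7$. Now $s\ge d-13$, which suffices if $d\ge32$. If $d\le30$, the multiplicities of $\lambda$ on $\CC^7$ are $61$, $52$, $511$, $43$, $421$, $4111$ or $331$. In these cases $s\ge15$, and $s\ge17$ when $d\ge24$. So $2s\ge d+3$, and $s_1+s_2-2\ge33\geq d+3$.

\item $\Delta_{14}$, and its restriction $\Delta_{13}$. Now $s\ge d-27$, which suffices if $d\ge60$. Let $d\le58$. Then $s_1+s_2-2\ge62$, so we need $2s\ge d+3$. If a coordinate of $\lambda$ is zero, changing its sign together with that of a non-zero coordinate shows $s\ge32$. Otherwise the Levi subgroup has type $A_6$ or $A_5$, so $d\le54$, and no weight space has dimension above $35$, so $s\ge29$.

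\item $\Lambda^2_0\CC^{2m}$ with $m\ge4$. The character is that of $\mathfrak{so}_{2m}$ with one zero weight removed. Let $\lambda$ have $j$ non-zero coordinates, and let $d'$ short roots be non-zero on it. Then $s\ge d'-1$, $d=d'+2j$ and $d'\ge4j(m-j)+j(j-1)$. Hence $\delta^\ta\ge d'-2j-4\ge3$, unless $m=j=4$ and $d'=12$. In that case the multiplicities are $(6,15,6)$, $d=20$ and $\delta^\ta\ge4$.
\end{itemize}

\smallskip\noindent\emph{Step 2: input from Lemma \ref{l:visible}.}
Apply the lemma to $U\otimes\CC^b$ as a representation of $H\times\SL_b$, using (1) in the first two columns below and (2) in the others. We obtain these lower bounds for $\gamma^\ta_b$.
\[
\begin{array}{c|ccccccccc}
U&\Sym^2\CC^3&\Lambda^2\CC^5&\Lambda^3_0\CC^6&\Lambda^3\CC^6&\Delta_{12}&\mathbf{56}&\Lambda^2\CC^6&\mathbf{27}&\Delta_{10}\\\hline
b&2&4&2&2&2&2&3&3&4\\
\gamma^\ta_b\ge&1&1&2&-1&-8&-27&0&-7&2
\end{array}
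\]
When $b=2$ we have $e\le-\gamma_2^\ta$, and $e$ is even.

\smallskip\noindent\emph{Step 3: the first row.}
We show $\gamma^\ta_3\ge3$. For $\Lambda^3_0\CC^6$ and $\Lambda^3\CC^6$, \eqref{eq:three} follows from Step 2. For $\Delta_{12}$ we have $e\le8$. Either $d=20$ and $s=16$, or $d\ge30$ and so $s\ge11$. Thus \eqref{eq:three} holds, and the result passes to $\Delta_{11}$.

For $\mathbf{56}$ and $d\le84$, the multiplicities are $(1,27,27,1)$, $(12,32,12)$, $(7,21,21,7)$ or $(2,16,20,16,2)$, with $d=54,66,84,84$. These satisfy \eqref{eq:three}. Let $d\ge86$. If a largest weight space has non-zero weight, Lemma \ref{l:visible} gives $e\le24$, so $s_2\ge s_1\ge31$. Otherwise $e\le26$ and $s_1\ge30$, and self-duality gives $s_2\ge38$. In both cases $s_3\geq38$ and \eqref{eq:three} holds.

For $\Lambda^2_0\CC^6$ and $\mathbf{26}$, embed $H$ in $\SL_6$, respectively $E_6$. This adds one zero weight to $U$, and it adds $d'=n-n_0$ to $d$. By Step 2, $\delta^\ta\ge d'-3$, respectively $\delta^\ta\ge d'-10$. In the first case $d'\ge6$. In the second case either $d'\ge18$, or the multiplicities are $(6,14,6)$, $d=30$ and $\delta^\ta\ge6$.

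Let $\lambda$ have multiplicities $k_i$ on $\CC^m$, so that $d=m^2-\sum k_i^2$. On $\Sym^2\CC^m$ we have $2n_w\le\sum k_i^2+k_{w/2}$. Hence $e\le-2$, and \eqref{eq:three} holds for $m\geq4$. On $\Lambda^2\CC^m$ we have $2n_w\le\sum k_i^2$, so $e\le2\lfloor m/2\rfloor$. Let $m\ge7$. If some $k_i\ge m-2$, one finds directly that $e\le2$ and $s\ge m-1$, which suffices. Otherwise $d\ge6m-18$, and this gives $s_1\ge e+3$. The other two inequalities follow from $s_2>n/2$ and $s_3\ge2n/3$ when $m\ge8$; here $s_2>n/2$ because there are at least three weight spaces. For $m=7$ we need $s_2\ge13$ and $s_3\ge15$. The latter holds because there are not exactly three weight spaces, all of dimension $7$. The former holds if $\sum k_i^2\le17$, and it is checked directly for the remaining multiplicities $43$, $421$, $4111$, $331$.

\smallskip\noindent\emph{Step 4: the other rows.}
For $\Lambda^2\CC^6$ we have $s\ge4$. For $\mathbf{27}$, either $d=32$ and $s=11$, or $d\ge42$ and $3s\ge d-7$. In both cases Step 2 and Lemma \ref{l:shrink} give $\gamma^\ta_4\ge3$. Passing from $\Spin_{10}$ to $\Spin_9$ lowers $d$ by at least $2$, so $\gamma^\ta_4\ge4$ for $\Delta_9$. Lemma \ref{l:shrink} also gives the entry $5$ for $\Delta_{10}$ and both entries for $\Sym^2\CC^3$, where $s\geq3$. It gives the entry for $\Sym^3\CC^2$ too, since there $\gamma^\ta_2=2$.

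For $\Lambda^2\CC^5$ and $\Delta_{10}$ with $b=4$, it suffices by \eqref{eq:gain} and Step 2 to show $4s-d\ge3$. For $\Lambda^2\CC^5$ we have $4s-d\ge d-8$, and either $d\ge12$, or $d=8$ and $s=4$. For $\Delta_{10}$ we must exclude $4s-d=2$. In that case a weight space $U_w$ has dimension $p=16-s$, and the Levi subgroup $M$ has $4p-22$ roots, so $p\geq6$. Weights in different $M$-summands of $U_w$ differ in four signs. No three weights are pairwise so related, each weight is so related to five others, and two weights have at most two such relatives in common. So $U_w$ is irreducible, or it has summands of dimensions $1$ and $5$. But $M$ has type $A_1$ if $p=6$, type $A_2$ or $3A_1$ if $p=7$, type $A_2+2A_1$ if $p=8$, and type $A_3+A_1$ if $p=9$. No Levi subgroup allows a larger $p$. None of these has a minuscule representation of the required dimension.

For $\mathbf 7$ and $\Delta_7$ take $b=n-3$, and let $\nu=(n_w)$. Extending the definition of $D$ to integer families, we have $\delta^\tO=\frac12D(\nu)-\frac12D(\nu-\beta)-d$, and $D(\nu-\beta)\le6$. Let $t_7$ and $t_8$ count the non-zero weights of $\lambda$ on the representations of dimensions $7$ and $8$. Decomposing $\mathrm{End}(U)$ shows that $\frac12D(\nu)-d$ equals $\frac32t_7$ for $G_2$ and $t_7+\frac12t_8$ for $\Spin_7$. Both are at least $6$, so $\delta^\tO\ge3$.
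\end{proof}

\begin{corollary}\label{c:two}
Let $V=U\otimes B$ be reduced and stable, with $H$ simple and $U$ not standard. Suppose that $B$ is standard or $b\le n$. If $V$ is pure or coregular, then it is polar, a pencil, an entry of Table \ref{t:pure}, or one of
\begin{equation}\label{eq:six}
\begin{gathered}
\Lambda^2_0\CC^6\otimes\CC^2,\quad \mathbf{26}\otimes\CC^2\quad(G_B=\SL_2),\qquad \Delta_7\otimes\Sym^3\CC^2\quad(G_B=\SL_2),\\
\Lambda^2\CC^6\otimes\CC^3,\quad\mathbf{27}\otimes\CC^3,\quad\Delta_9\otimes\CC^3\quad(G_B=\SO_3).
\end{gathered}
\end{equation}
\end{corollary}
\begin{proof}
If $B$ has type $\ta$, then either $2b\le n$, or $b\ge n$ and $\dim X\le1$. The case $\mathbf 7\otimes\CC^b$ with $G_B=\Sp_b$ and $b\ge6$ is excluded by Proposition \ref{p:test}(2), since $\Lambda^2\mathbf 7=\fg_2\oplus\mathbf 7$ is large. Otherwise, by Propositions \ref{p:large}, \ref{p:test} and \ref{p:thr} and Lemma \ref{l:shrink}, either $b$ is below the threshold in Table \ref{t:thr}, or the table has no entry.

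The representations of type $\tO$ with $b\le4$ are those of $\SO_3$ and $\SO_4$, and $\Sym^3\CC^2$. So in types $\tO$ and $\tc$, what remains is in Table \ref{t:pure} or \eqref{eq:six}. In type $\ta$, the following remain besides the pencils, Table \ref{t:pure} and \eqref{eq:six}.
\begin{itemize}
\item The cases with $\dim X\le1$ \cite{SK}: $\Lambda^2\CC^{2m+1}$, $\mathbf 7$, $\mathbf{27}$ with $b=2$; $\Delta_7$, $\Delta_{10}$ with $b=2,3$; and $\Lambda^2\CC^5$ with $b=3,4$.
\item The $\theta$-representations: $\Sym^3\CC^2$, $\Lambda^3_0\CC^6$, $\Lambda^3\CC^6$, $\Delta_{12}$, $\mathbf{56}$ with $b=2$; $\Sym^2\CC^3$, $\Lambda^2\CC^6$, $\mathbf{27}$ with $b=3$; $\Delta_{10}$ with $b=4$; and $\Lambda^2\CC^5$ with $b=5$.\qedhere
\end{itemize}
\end{proof}

\section{Three or more factors}\label{sec:three}

Write $V=V_1\otimes\dots\otimes V_k$, with one factor for each simple factor of $G$. The dimensions $m_1\ge\dots\ge m_k\ge2$ form the \emph{format} of $V$. In this section $k\ge3$, $B=V_1$ and $U=V_2\otimes\dots\otimes V_k$.

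\begin{lemma}\label{l:formats}
Let $G=\prod\SL(V_i)$ and suppose $2m_1<m_2\cdots m_k$. Then $\codim V_w-\codim\fg^\lambda\ge2$ for all non-trivial $\lambda$ and all $w$. The bound improves to $3$ unless the format is $(3,3,3)$ or $(2,2,2,2)$.
\end{lemma}
\begin{proof}
The two named formats are $\theta$-representations with $\dim V-\dim G=r\geq3$, so Lemma \ref{l:visible} applies. For the others we use induction on $\sum m_i$. If $\lambda$ is trivial on $U$, and $t\ge1$ weights on $B$ differ from $w$, then the quantity is at least $(n-2b)t+t^2+t\ge3$. Otherwise it equals $\delta^\ta$ for a suitable $\beta$. Lemma \ref{l:shrink} lets us lower $m_1$ by one while lowering it by at least $1$.

It remains to see that the new format, with any entry $1$ dropped, satisfies the hypothesis. This is clear if $m_1>m_2$. If $m_1=m_2$, we need $2m_1<(m_1-1)m_3\cdots m_k$. For $k=3$ this holds because $m_3\ge3$ and $m_1\ge4$. For $k\ge4$ it holds because $m_1\ge3$ or $k\ge5$.
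\end{proof}

\begin{proposition}\label{p:three}
Let $V$ be reduced and stable with $k\ge3$, and suppose that $B$ is standard or $b<n$. If $V$ is pure or coregular, then it is polar, a pencil, or an entry of Table \ref{t:pure}.
\end{proposition}
\begin{proof}
If $B$ has type $\ta$ we may assume $2b\le n$, as before. We have $\iota(U)\ge n/(2m_2^2)$, with $n\ge2m_2$ and $b\geq m_2$. So the index conditions of Proposition \ref{p:test} hold. Unless stated otherwise, we compute the numbers $\gamma$ for $H=\prod_{i\ge2}\SL(V_i)$, which can only lower them.

\smallskip\noindent\emph{Case 1: $U$ is not of format $(j,2)$.}
Then $n\ge2m_2+3$. By Lemmas \ref{l:formats} and \ref{l:shrink}, $\gamma^\ta_b\ge3$ for $m_2\le b\le n/2$, with the two exceptions of Lemma \ref{l:formats}. This range contains $m_2+1$, and it contains the least even integer that is at least $\max(m_2,4)$. Hence $\gamma^\tO_b\ge3$ for $m_2<b\le n$, and $\gamma^\tc_b\ge3$ for even $b$ with $\max(m_2,4)\le b\le n$. By Proposition \ref{p:test}, only the formats $(3,3,3)$ and $(2,2,2,2)$ remain. These are $\theta$-representations if all factors have type $\ta$. Otherwise the format is $(3,3,3)$ and we may take $G_B=\SO_3$. The Cauchy--Schwarz inequality gives $2s\ge d$, so $3s-d\ge s\ge3$. By \eqref{eq:gain}, $\gamma^\tO_3\ge3$, and $V$ is large.

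\smallskip\noindent\emph{Case 2: $U=J\otimes\CC^2$ with $\dim J=j\le b$.}
If $j=2$, then $U$ is the standard representation of $\SO_4$, and $B$ is standard because non-standard representations have dimension at least $4$. A tensor product of two standard representations has $\dim X\le1$ or is a $\theta$-representation. So let $j\ge3$. If $B$ has type $\ta$, then $b=j$. In that case either $V$ is a pencil or we exchange $B$ and $J$. So we assume $B$ has type $\tau=\tO$ or $\tc$.

Let $j_w$ be the multiplicities of $\lambda$ on $J$. Expanding the definition gives
\[
\delta^\tau=q-(b-j)^2+g,\qquad g=\delta^\tau-\delta^\ta .
\]
If $\lambda$ is trivial on $\CC^2$, then $q=\sum(j_w-b_w)^2\geq0$. If it has weights $\pm a\neq0$, then
\[
q=\sum j_w^2+\sum b_w^2-\sum b_w(j_{w-a}+j_{w+a})-2\ \ge\ \max_w b_w-2\geq-1 .
\]
Here the inequality holds because $q+2$ is the Tits form of a union of quivers of type $A$, which is at least the largest entry of the dimension vector.

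Suppose first that $\beta$ is concentrated at $w$. If $\lambda$ is non-trivial on $\CC^2$, then $\delta^\tau\ge bj-j^2/2-2>2$. Otherwise $t=j-j_w\ge1$ and $\delta^\tau\ge2(b-j)t+t^2+t$. Thus
\begin{equation}\label{eq:conc}
\delta^\tau\ge2,\quad\text{and }\delta^\tau\ge3\text{ unless $b=j$ and $t=1$.}
\end{equation}
The exception does not arise from a one-parameter subgroup of $G$, since then $w=0$ and $t\ge2$.

Now let $\beta$ be not concentrated. In type $\tO$ with $b=j$, we have $g\ge j-1$, and $g=\binom j2$ if $q=-1$. So $\delta^\tO\ge j-1$. Hence $\gamma^\tO_j\ge2$, and $\gamma^\tO_b\ge3$ for $j<b\le n$. For $b=j$, one-parameter subgroups of $G$ have $\delta\ge3$: this is clear if $j\ge4$, and if $j=3$ then $G_B=\SO_3$ and $\delta\ge q+4$. So Proposition \ref{p:test} excludes type $\tO$.

In type $\tc$ with $b\ge6$ we have $g\ge6$. Thus $\delta^\tc\ge4$ if $b\in\{j,j+1\}$. Let $(j,b)=(4,6)$. If $\lambda$ is trivial on $\CC^2$, then $q\ge2$. If not, then either $g\ge8$, or $\beta=(3,3)$ and $q\ge1$. In all cases $\delta^\tc\ge3$. With \eqref{eq:conc} and Lemma \ref{l:shrink}, Proposition \ref{p:test} now excludes type $\tc$ unless $j=3$ or $j=b=4$.

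In these last cases $V$ is in Table \ref{t:pure} if $J$ has type $\ta$. Let $j=b=4$. If $J$ has type $\tO$, exchange $J$ and $B$. Suppose $J$ has type $\tc$. A one-parameter subgroup that is non-trivial on both $J$ and $B$ has $\delta\ge-1+2+2$, and the others are covered by \eqref{eq:conc} and symmetry. So $V$ is large. Finally let $j=3$ and $H=\SO_3\times\SL_2$. Either the multiplicities on $U$ are $(3,3)$ and $d=2$, or they are all at most $2$ and $d\le4$. So $\gamma^\ta_2\ge2$ for this $H$. Hence $\gamma^\tc_6\geq\gamma^\tc_4\ge3$, and Proposition \ref{p:test} applies.
\end{proof}

\section{Remaining cases}\label{sec:remaining}

\subsection{Pencils}

\begin{lemma}\label{l:pencils}
A pencil of degree $m\ge3$ is stable and pure. It is coregular if and only if $m\le4$.
\end{lemma}
\begin{proof}
Write $G=H\times\SL_2$. Let $q_0,\dots,q_m$ be the coefficients of the binary form $\det(xM_1+yM_2)$, or of the Pfaffian in the skew case. Where $q_0\ne0$ we may normalize $M_1$, and we are left with the action of $\SO_m$, $\SL_m$ or $\Sp_{2m}$ on $M_2$ by conjugation. Its invariants are generated by the coefficients of the characteristic polynomial (its square root in the skew case), and its locus $Z$ is the discriminant. So $\CC[V]^H$ and $R=\CC[q_0,\dots,q_m]$ agree after inverting $q_0$, and likewise after inverting $q_m$. As $R[q_0^{-1}]\cap R[q_m^{-1}]=R$, we get $V/H=\Sym^m\CC^2$. By $\SL_2$-equivariance, $Z(H,V)$ is the discriminant. A form with distinct roots is stable for $\SL_2$, so $V$ is stable and pure by Lemma \ref{l:stages}. Finally, $\Sym^m\CC^2$ is coregular exactly for $m\le4$.
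\end{proof}

\subsection{The entries of Table \ref{t:pure}}
We use the following quotients $Y=(U\otimes\CC^b)/H$ from Schwarz's tables \cite{Sch1}. Each is an affine space. We give it as an $\SL_b$-module up to duality, writing $S^i=\Sym^i\CC^b$.
\begin{equation}\label{eq:schwarz}
\begin{array}{l|l}
(U,b)&Y\\\hline
(\Delta_7,3),\ (\Lambda^2\CC^5,3),\ (\Delta_{10},3)&S^2\\
(\mathbf 7,3),\ (\Delta_7,4),\ (\Delta_9,2)&S^2\oplus\CC\\
(\Delta_9,3)&S^2\oplus(S^2)^*\\
(\Delta_{11},2)&S^4\oplus\CC^4\quad(\CC^4\text{ trivial})\\
(\Lambda^2_0\CC^6,2),\ (\mathbf{26},2)&S^2\oplus S^3\oplus\CC\\
(\Lambda^2\CC^6,3),\ (\mathbf{27},3)&S^3\oplus\CC
\end{array}
\end{equation}
From the same tables we take three more facts. The $\SL_3$-invariants of $(A,A')\in S^2\oplus(S^2)^*$ are freely generated by $\det A$, $\det A'$, $\tr AA'$ and $\tr(AA')^2$. The $\Sp_4$-invariants of $(\alpha,u)\in\mathfrak{sp}_4\oplus\CC^4$ are freely generated by $\tr\alpha^2$, $\det\alpha$, $\langle u,\alpha u\rangle$ and $\langle u,\alpha^3u\rangle$. The $\SO_{m-1}$-invariants of $\mathfrak{so}_m$ are freely generated by the basic invariants of $\mathfrak{so}_m$ and of its projection to $\mathfrak{so}_{m-1}$.

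\begin{lemma}\label{l:table}
The representations in Table \ref{t:pure} are coregular and pure.
\end{lemma}
\begin{proof}
(a) Consider the entries for which $(U,b)$ is in the first four rows of \eqref{eq:schwarz}. The action of $G_B$ on $Y$ is stable and polar, except on $S^2\oplus(S^2)^*$, where it is orthogonal and coregular. So it is coregular and pure. If $V$ is orthogonal for $H$, then it is pure for $H$ by Lemma \ref{l:orth}, and Lemma \ref{l:stages} applies. Otherwise $U$ is $\Lambda^2\CC^5$ or $\Delta_{10}$, and $G_B=\SO_3$. Then $Z(H,V)$ is a proper closed $\GL_3$-stable subset of the ternary quadratic forms. So it is the determinantal divisor, or it consists of forms of rank at most one. The latter have a repeated eigenvalue, so they map into the divisor $Z(\SO_3,Y)$. In both cases $V$ is pure.

(b) Let $G_B=\Sp_b$ with $b\ge n$, and let $U$ be $\Sym^3\CC^2$, $\Delta_7$ or $\CC^2\otimes\CC^3$. Then $V/G_B=\Lambda^2U$, and $Z(G_B,V)$ is the divisor $\Pf=0$. So it suffices to show that $\Lambda^2U$ is coregular and pure. In the first case it is $\Sym^4\CC^2\oplus\CC$. In the second it is, by triality, the $\SO_7$-module $\mathfrak{so}_8$. Both are orthogonal and coregular. In the third case
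\[
\Lambda^2U=\Sym^2\CC^3\oplus(\Sym^2\CC^2\otimes\Lambda^2\CC^3).
\]
The $\SL_2$-invariants of the second summand are generated by a Gram matrix $A'$ and a cubic $z$ with $z^2=\det A'$. So the $H$-invariants are freely generated by $\det A$, $z$, $\tr AA'$ and $\tr(AA')^2$, of degrees $3,3,3,6$. The quotient has dimension $4=15-11$ and the index is $4/3$, so Theorem \ref{thm:index} applies.

The four entries left have $\iota(V)\ge1$. By Theorem \ref{thm:index}, it suffices to show that $X$ is an affine space of dimension $\dim V-\dim G$.

(c) For $\Delta_7\otimes\CC^6$ and $\CC^2\otimes\CC^3\otimes\CC^4$, the quotient $X$ is the hypersurface $\Pf=0$ in $\Lambda^2U/H$. By (b), $\Pf$ is a member of a system of free generators in both cases. So $X$ is an affine space of dimension $6$, respectively $3$.

(d) Consider $\mathbf 7\otimes\CC^4$. The $G_2$-invariants are generated by the Gram matrix $\alpha\in\mathfrak{sp}_4$, the values $u\in\CC^4$ of the invariant $3$-form, and the value $z$ of the invariant $4$-form. Suitably normalized, they satisfy the single relation $z^2+\langle u,\alpha u\rangle=\det\alpha$ \cite{Sch3}. So the $G$-invariants are freely generated by $z$, $\tr\alpha^2$, $\langle u,\alpha u\rangle$ and $\langle u,\alpha^3u\rangle$.

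(e) View $\CC^2\otimes\CC^4\otimes\CC^4$ as pairs $(M_1,M_2)$ of matrices, with $\SL_4$ acting on the left and $\Sp_4$ on the right. Let $\Omega$ be the symplectic matrix, and let $q_0,\dots,q_4$ be the coefficients of $\det(xM_1+yM_2)$. There are two further $G$-invariants. One is $f_8=\det(M_1\Omega M_2^t-M_2\Omega M_1^t)$. The other, $f_4$, is the $\Sp_4$-invariant in the Schur module $S_{(2,2)}\CC^4\subset\Lambda^4(\CC^2\otimes\CC^4)$.

Where $q_0\ne0$, the $(\SL_4\times\Sp_4)$-invariants are generated by $q_0^{\pm1}$ and the $\Sp_4$-invariants of $A=M_1^{-1}M_2\in\CC\oplus\mathfrak{so}_6$. The latter are freely generated by the $q_i/q_0$, by $\tr\bar A^2$ and by $\det\bar A$, where $\bar A$ is the projection of $A$ to $\mathfrak{sp}_4=\mathfrak{so}_5$. Now $f_8/q_0^2$ is a non-zero multiple of $\det\bar A$. Also $f_4/q_0$ and $q_2/q_0$ are independent combinations of the $2\times2$ minors of $A$. So together with $(\tr A)^2$ they span the quadratic invariants. As in Lemma \ref{l:pencils}, it follows that the invariant ring of $\SL_4\times\Sp_4$ is $\CC[q_0,\dots,q_4,f_4,f_8]$. Hence $X=(\Sym^4\CC^2/\SL_2)\times\mathbb A^2=\mathbb A^4$.
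\end{proof}

\subsection{The six representations \eqref{eq:six}}

\begin{lemma}\label{l:six}
None of the representations \eqref{eq:six} is pure or coregular.
\end{lemma}
\begin{proof}
In each case $G_B$ is locally isomorphic to $\SL_2$. By \eqref{eq:schwarz}, the non-trivial part of $Y=V/H$ as an $\SL_2$-module is
\[
\Sym^2\CC^2\oplus\Sym^3\CC^2,\qquad\Sym^6\CC^2\oplus\Sym^2\CC^2,\qquad\text{or}\qquad(\Sym^4\CC^2)^{\oplus2}.
\]
These are large. So $X$ is singular and $\codim Z(G_B,Y)\ge2$. Let $T$ be a maximal torus of $G_B$. By Lemma \ref{l:stages}, $V$ is not pure if $Y^T\not\subset Z(H,V)$. Note that $Z(H,V)$ is stable under $\GL_b$.

For $\Delta_7\otimes\Sym^3\CC^2$, the space $Y^T$ contains $\{A\}\times\CC$ for a non-degenerate form $A$. So $\GL_4\cdot Y^T$ is dense in $Y$, and we are done.

For $\Delta_9\otimes\CC^3$, the set $Z(H,V)$ is an $\SL_3$-stable hypersurface by Lemma \ref{l:orth}. The image of $Y^T$ in $Y/\SL_3$ is dense in a prime divisor, on which $AA'$ has a repeated eigenvalue and $\det A$ does not vanish identically. If $Y^T\subset Z(H,V)$, then the preimage of this divisor is a component of $Z(H,V)$. The images of real vectors, for the compact form of $H$, are Zariski dense in each such component \cite[\S5]{Sch2}. But for a real vector with $\det A\ne0$, the Gram matrix $A$ is definite, so $AA'$ is diagonalizable. Pairs with $AA'$ diagonalizable and a repeated eigenvalue have codimension at least $2$. This is a contradiction.

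In the other four cases, let $\mathcal J$ be the complexified Jordan algebra of hermitian $3\times3$ matrices over the quaternions or the octonions. It contains $M_3(\CC)$, the complexification of the complex hermitian matrices. If $b=2$, then $U$ is the traceless part of $\mathcal J$ and $H=\mathrm{Aut}\,\mathcal J$ up to isogeny. If $b=3$, then $U=\mathcal J$ and $H$ is the group preserving the determinant. Put $x=E_{12}+2E_{23}\in M_3(\CC)$ and $y=x^t$, and let $v=(x,y)$, respectively $v=(x,1,y)$. Conjugation by $\diag(t,1,t^{-1})$ is induced by an element of $H$, and it scales $x,1,y$ by $t,1,t^{-1}$. So the image of $v$ lies in $Y^T$.

The span of $x$ and $y$ is defined over $\RR$, so the orbit of $(x,y)$ under $\mathrm{Aut}\,\mathcal J$ is closed. If $b=3$, the orbit $H\cdot1$ is closed with stabilizer $\mathrm{Aut}\,\mathcal J$ up to isogeny. So $Hv$ is closed in all four cases. Since $xy+yx=\diag(1,5,4)$ has distinct eigenvalues, $x$, $y$ and $1$ generate the Jordan algebra $M_3(\CC)$. So $H_v$ is the pointwise stabilizer of $M_3(\CC)$. It has dimension $1$ in the quaternion case and $8$ in the octonion case. This equals $\dim H-\dim V+\dim Y$, the dimension of the general stabilizer. Hence the image of $v$ is not in $Z(H,V)$.
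\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:list}]
By Corollary \ref{c:castling} we may assume that $V=V_1\otimes\dots\otimes V_k$ is reduced. We claim that if $V$ is pure or coregular, then it is polar, a pencil of degree at least $3$, or an entry of Table \ref{t:pure}.

If $k=1$, then $V$ is cofree by \cite{ESW} or \cite{KPV}, and hence polar by \cite{DK}. If $k=2$ and both factors are standard, then $\dim X\le1$ or $V$ is a $\theta$-representation. If $k=2$ otherwise, apply Corollary \ref{c:two} with $U$ a non-standard factor of largest dimension. If $k\ge3$ and $V_1$ is non-standard with $m_1\ge m_2\cdots m_k$, apply Corollary \ref{c:two} with $U=V_1$. In all other cases apply Proposition \ref{p:three}. Lemma \ref{l:six} removes the representations \eqref{eq:six}, and the claim follows.

Stable polar representations are both pure and coregular, and so are the entries of Table \ref{t:pure} by Lemma \ref{l:table}. By Lemma \ref{l:pencils}, pencils are pure, and they fail to be coregular exactly when their degree is at least $5$. This proves both theorems.
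\end{proof}

\end{document}
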